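\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Lat}{\mathcal{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}

\begin{document}

\title[A Short Proof of the Algebraic Error Estimate]{A Short Proof of the Algebraic Error Estimate for the Stochastic Homogenization of Uniformly Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
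Lin and Smart proved that fully nonlinear uniformly parabolic equations with a finite range of dependence in space and time homogenize at an algebraic rate. We give a short proof of their theorem, with the same stochastic integrability. Subadditive quantities and the parabolic Monge--Amp\`ere equation are replaced by the resolvent identity for the discounted cell problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which the solution of
\begin{equation}\label{homeq}
\begin{cases}
u^{\ve}_{t}+F(D^{2}u^{\ve},x/\ve,t/\ve^{2},\om)=0 & \text{in}\quad U_{T},\\
u^{\ve}=g & \text{on}\quad\partial_{p}U_{T},
\end{cases}
\end{equation}
approaches the solution of the homogenized problem
\begin{equation}\label{limeq}
\begin{cases}
u_{t}+\Fb(D^{2}u)=0 & \text{in}\quad U_{T},\\
u=g & \text{on}\quad\partial_{p}U_{T}.
\end{cases}
\end{equation}
Here $U_T=U\times(0,T]$ is a bounded cylinder in $\RR^{d+1}$, and $F$ is a stationary random uniformly elliptic operator, not necessarily convex. Almost sure convergence is due to Lin \cite{linhomog}. Under a finite range of dependence, Lin and Smart \cite{LS} showed that for every $p<d+2$ the error is at most a power of $\ve$, outside an event of probability $C\exp(-\ve^{-p})$. We give a new and much shorter proof of this result.

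\subsection{Background and Discussion}

Stochastic homogenization in nondivergence form goes back to Papanicolaou and Varadhan \cite{PV} and Yurinski\u{\i} \cite{Y1} for linear equations, and to Caffarelli, Souganidis, and Wang \cite{CSW} for nonlinear ones. Yurinski\u{\i} \cite{Y2} obtained algebraic rates for linear equations in high dimensions. The first rates for nonlinear equations, due to Caffarelli and Souganidis \cite{CS} and Lin \cite{linhomog}, were slower than any power of $\ve$.

Armstrong and Smart \cite{AS} reached an algebraic rate for elliptic equations by means of a subadditive quantity, the largest Monge--Amp\`ere mass of the convex envelope of a supersolution. The proof in \cite{LS} is the parabolic version of their argument. It develops the properties of this quantity, proves that near-maximizers are strictly convex, plays the quantity against its dual, and selects by pigeonholing the scales at which second moments decay. The later quantitative results for nondivergence form equations that we know of either adapt the method of \cite{AS}, as in \cite{GPT,HM}, or start from its conclusion, as in \cite{AL}.

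None of these steps is needed here. We work with the discounted cell problem, whose normalized solution $z_R$ approximates $\Fb(M)$ at the length scale $R$. By the resolvent identity, the solution at a much larger scale is a weighted average of $z_R$. The weights depend on the environment in an unknown way, but they cannot neglect a set of substantial measure. This is enough to reduce the fluctuations by a fixed factor.

Several ingredients are borrowed. The discounted problem is a classical tool; see Evans \cite{Ev}. For linear equations, solutions with different discount factors are compared in \cite{GO,AL} in order to bound the systematic error, the fluctuations being controlled by other means. The use of a lower bound of Fabes--Stroock type \cite{FS} to gain from one scale to the next comes from \cite{CS,linhomog}, where it is applied to obstacle problems. We improve the stochastic integrability by summing over independent cubes, as in \cite{AS,LS}. The passage to general boundary data through doubled variables and a $W^{3,\ve}$ estimate follows the plan of \cite{AS,LS}, which descends from \cite{CS}; see also \cite{Tu}. We shorten that step by applying the Alexandrov--Bakelman--Pucci (ABP) estimate directly in $2d$ space dimensions. The main new point, to our knowledge, is the contraction in Proposition~\ref{contract}.

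\subsection{Assumptions, and Statement of the Main Result}

The hypotheses are those of \cite{LS}. The set $U\subseteq\RR^d$ is a bounded domain with a uniform exterior cone condition. We write $\Sd$ for the symmetric $d\times d$ matrices, $X=(x,t)$ for points of $\RR^{d+1}$, and
\[
|X|:=(|x|^2+|t|)^{1/2}.
\]
Distances in $\RR^{d+1}$ are measured by $|X-Y|$. The operator $F(M,X,\om)$ is defined on a probability space $(\Omega,\mathcal F,\PP)$ and satisfies the following.

\begin{itemize}
\item[(F1)] \emph{Finite range of dependence.} Let $\mathcal B(V)$ be the $\sigma$-algebra generated by $F(M,X,\cdot)$ for $M\in\Sd$ and $X\in V$. If $V$ and $V'$ are at distance at least $1$, then $\mathcal B(V)$ and $\mathcal B(V')$ are independent.

\item[(F2)] \emph{Stationarity.} There are measure-preserving maps $\tau_Y$ of $\Omega$ such that $F(M,X+Y,\om)=F(M,X,\tau_Y\om)$. Only $Y\in\ZZ^{d+1}$ will be needed.

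\item[(F3)] \emph{Uniform ellipticity.} For fixed $0<\la\le\La$,
\[
\MM^-(M-M')\le F(M,X,\om)-F(M',X,\om)\le\MM^+(M-M'),
\]
where $\MM^+(M)$ and $\MM^-(M)$ are the supremum and the infimum of $-\operatorname{tr}(BM)$ over $\la I\le B\le\La I$.

\item[(F4)] \emph{Boundedness and regularity.} Almost surely $|F(0,\cdot,\om)|\le K_0$. The functions $F(M,\cdot,\om)$ are uniformly bounded and uniformly equicontinuous for bounded $M$. For some modulus $\rho$ and some $\sigma>\frac12$,
\[
|F(M,x,t,\om)-F(M,y,s,\om)|\le\rho\big[(1+|M|)(|x-y|+|t-s|)^\sigma\big].
\]
\end{itemize}
The continuity conditions in (F4) serve only to make the equations well posed.

\begin{thm}\label{mainthm}
Assume \textup{(F1)--(F4)}. There is a deterministic operator $\Fb:\Sd\to\RR$ satisfying \textup{(F3)} with the following property. Given $U_T$ and $M_0$, there are constants $C,c>0$ and a random variable $\XX\ge0$ with $\EE[\exp(\XX)]\le3$ such that, almost surely, for all $\ve\in(0,1]$, all $p<d+2$, and all $g$ with
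\[
1+K_0+\|g\|_{C^{0,1}(\partial_pU_T)}\le M_0,
\]
the solutions of \eqref{homeq} and \eqref{limeq} satisfy
\begin{equation}\label{rate}
\sup_{U_T}|u-u^\ve|\le C\left[1+\ve^p\XX\right]\ve^{\beta},\qquad\beta:=c\min\{1,d+2-p\}.
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{LS}, with an explicit dependence of $\beta$ on $p$. For the fixed domain, $C=C(\la,\La,d,M_0)$ and $c=c(\la,\La,d)$. The domain affects $c$ only through the exponent $\gamma$ of the global H\"older estimate \eqref{holder}, which also enters the proof in \cite{LS}. Markov's inequality gives
\[
\PP\Big[\sup_{U_T}|u-u^\ve|>2C\ve^\beta\Big]\le3\exp(-\ve^{-p}).
\]
The operator $\Fb$ is necessarily the effective operator of \cite{linhomog,LS}. Indeed, for $g=\frac12x\cdot Mx-t\Fb(M)$ the theorem shows that $u^\ve\to g$, so $g$ solves their effective equation as well.

\subsection{Notation and Conventions}

We discard the null set on which the bound in (F4) fails, and we suppress $\om$. Matrices carry the operator norm, and $\|\cdot\|_q$ is the norm of $L^q(\PP)$. In Sections~\ref{sec:disc} and~\ref{sec:decay}, constants $C$ depend only on $\la,\La,d$. In Section~\ref{sec:corr} they may also depend on $M_0\geq K_0$, and in Section~\ref{sec:proof} on $M_0$ and $U_T$. We set
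\[
\LL^\pm w:=w_t+\MM^\pm(D^2w),\qquad A:=1+2d\La,
\]
so that $\LL^-|X|^2=-A$ for $t\le0$. A \emph{quadratic} is the sum of a polynomial of degree at most two in $x$ and a multiple of $t$.

Cylinders, cubes and lattices are denoted by
\begin{gather*}
Q_r(x,t):=B_r(x)\times(t-r^2,t],\qquad Q_r:=Q_r(0,0),\\
G_R:=(-R,R)^d\times(-R^2,0],\qquad G_R^-:=G_R-(0,2R^2),\\
\Lat_R:=(2R\ZZ)^d\times R^2\ZZ,
\end{gather*}
where $R$ is always a positive integer. For a cylinder or cube $Q$, we put $\partial_pQ:=\overline Q\setminus Q$. The cubes $Y+G_R$ with $Y\in\Lat_R$ tile $\RR^{d+1}$ up to a null set.

Let $n$ be a positive integer. Since $G_{nR}$ is covered by $n^{d+2}$ integer translates of $\overline G_R$, every continuous $\ZZ^{d+1}$-stationary field $f$ satisfies
\begin{equation}\label{union}
\Big\|\sup_{G_{nR}}|f|\Big\|_q\le n^{(d+2)/q}\Big\|\sup_{G_R}|f|\Big\|_q .
\end{equation}
By considering the cosets of $\Lat_{2nR}$ in $\Lat_R$, we see from (F1) that
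\begin{equation}\label{classes}
\begin{gathered}
\text{$\Lat_R$ splits into $(2n)^{d+2}$ classes such that, as $Y$ ranges over}\\
\text{any one class, the $\sigma$-algebras $\mathcal B(Y+\overline G_{nR})$ are independent.}
\end{gathered}
\end{equation}

Differential inequalities are meant in the viscosity sense. As usual, a test function need only touch at times up to the time of contact. We use the following standard facts \cite{CIL,IL,CKLS,Wang,IS}.

First, for constants $c_0\ge0$ and $\ell$, the equation $c_0v+v_t+F(M+D^2v,X)=\ell$ obeys the comparison principle, and its Dirichlet problem is solvable in cylinders with the exterior cone condition. By stability, the solution in $Q$ with deterministic boundary data depends continuously on the restriction of $F$ to $\overline Q$, so it is $\mathcal B(\overline Q)$-measurable.

Second, if $v,w,f_1,f_2$ are continuous, then
\begin{equation}\label{diff}
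\left.\begin{aligned}v_t+F(M+D^2v,X)&\le f_1\\ w_t+F(M+D^2w,X)&\ge f_2\end{aligned}\right\}
\quad\Longrightarrow\quad\LL^-(v-w)\le f_1-f_2 .
\end{equation}
(If a test function $\varphi$ violated the conclusion at a strict maximum of $v-w-\varphi$, then $v$ and $w+\varphi$ would violate the comparison principle in a small cylinder.)

Third, the Krylov--Safonov estimate and boundary barriers give
\begin{equation}\label{holder}
\|u\|_{C^{0,\gamma}(\overline{U_T})}+\|u^\ve\|_{C^{0,\gamma}(\overline{U_T})}\le H
\end{equation}
for data as in Theorem~\ref{mainthm}, provided that $\Fb$ satisfies (F3) and $|\Fb(0)|\le K_0$. The norms include the supremum norm. The exponent $\gamma\in(0,1)$ depends on $\la,\La,d$ and the exterior cone, and $H=H(\la,\La,d,M_0,U_T)\ge1$.

Apart from these facts, we quote the theorem on sums, Khintchine's inequality, and three deterministic estimates: Theorems~\ref{growth}, \ref{abp}, and~\ref{w3}. No result of \cite{AS} or \cite{LS} is used.

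\subsection{Outline of the Method and the Paper}

Section~\ref{sec:disc} introduces $z_R$ and proves the resolvent identity and a deterministic averaging lemma. Section~\ref{sec:decay} combines them with the law of large numbers to contract the fluctuations of $z_R$. In Section~\ref{sec:corr} we iterate the contraction. This defines $\Fb$ and shows that approximate correctors are small in all but a few cubes. In Section~\ref{sec:proof} we bound $u-u^\ve$ in terms of the volume of the exceptional cubes and deduce Theorem~\ref{mainthm}.

\section{The Discounted Cell Problem}\label{sec:disc}

\subsection{Defining $z_R$}

Fix $M\in\Sd$ and let $K_M:=K_0+d\La|M|$, so that $|F(M,\cdot)|\le K_M$. The discounted equation at scale $R$ is
\begin{equation}\label{disc}
R^{-2}v+v_t+F(M+D^2v,X)=0 .
\end{equation}
Our barrier for it is $\psi(X):=A+|X|^2$, which satisfies
\begin{equation}\label{barrier}
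\psi+\LL^-\psi=|X|^2\quad\text{for}\quad t\le0 .
\end{equation}
It shows that boundary values at distances much larger than $R$ have little effect.

\begin{lem}\label{local}
If $h\in C(\overline G_{nR})$ satisfies $h+R^2\LL^-h\le0$ in $G_{nR}$, then
\[
\sup_{G_R}h\le Cn^{-2}\sup_{\partial_pG_{nR}}h_+ .
\]
\end{lem}

\begin{proof}
Rescale to $R=1$. Since $\psi\ge n^2$ on $\partial_pG_n$, comparison and \eqref{barrier} give $h\le n^{-2}(\sup_{\partial_pG_n}h_+)\psi$ in $G_n$.
\end{proof}

By \eqref{diff}, the lemma applies to a subsolution minus a supersolution of \eqref{disc}. The solutions of \eqref{disc} in $(-n,n)^d\times(-n^2,n^2]$ with zero boundary values are bounded by $R^2K_M$. By the lemma they converge locally uniformly, as $n\to\infty$, to a bounded solution $v_R$ in $\RR^{d+1}$. The lemma also yields comparison between bounded subsolutions and supersolutions in $\RR^{d+1}$. Hence $v_R$ is unique, and therefore stationary. We define
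\[
z_R=z_R^M:=-R^{-2}v_R,
\]
so that
\begin{equation}\label{zeq}
\partial_tv_R+F(M+D^2v_R,X)=z_R,\qquad|z_R|\le K_M .
\end{equation}
By (F3), subtracting $R^2\MM^+(M-M')$ or $R^2\MM^-(M-M')$ from the solution for $M'$ produces, respectively, a subsolution or a supersolution for $M$. Thus
\begin{equation}\label{zell}
\MM^-(M-M')\le z_R^M-z_R^{M'}\le\MM^+(M-M').
\end{equation}

The next lemma is the nonlinear form of the resolvent identity.

\begin{lem}\label{resolvent}
Let $L>R$ and $m\in\RR$. Put $\theta:=R^2/L^2$ and $f:=z_R-m$. Then $z_L-m=\theta f+h$, where $h$ is bounded and
\[
h+L^2\LL^-h\le(1-\theta)f\le h+L^2\LL^+h\quad\text{in}\quad\RR^{d+1}.
\]
\end{lem}

\begin{proof}
The function $h:=z_L-m-\theta f$ equals $L^{-2}(v_R-v_L)-(1-\theta)m$. By \eqref{zeq} and \eqref{diff},
\[
L^2\LL^-h\le z_R-z_L\le L^2\LL^+h .
\]
Finally, $z_R-z_L=(1-\theta)f-h$.
\end{proof}

\subsection{An Averaging Property of the Resolvent}

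For $h$ as in Lemma~\ref{resolvent}, the maximum principle gives $|h|\le\sup|f|$. We will gain a fixed factor in this bound by subtracting from $h$ a small multiple of an ordinary average of $f$. The tool is the growth lemma of Krylov and Safonov \cite{KS}. The form below is a special case of \cite[Theorem~1.3]{lingrowth} and of \cite[Theorem~3.1]{Kr}.

\begin{thm}[Growth lemma]\label{growth}
For every $m>0$ there is $c=c(\la,\La,d,m)>0$ with the following property. If $w,\chi\in C(\overline Q_1)$ are nonnegative, $\LL^+w\ge\chi$ in $Q_1$, and $|\{\chi>1\}\cap Q_1|\ge m$, then $w(0,0)\ge c$.
\end{thm}

This statement is no deeper than the weak Harnack inequality and the $W^{2,\ve}$ estimate \cite[Proposition~3.1]{Da}. To see why, let $\iota>w(0,0)$, and let $j$ be large, depending on $m$. By the first result, $w<j\iota$ outside a set of measure $m/3$. By the second, $\min\{w,j\iota\}$ is touched from below by a paraboloid of opening $j^2\iota$ outside another such set. At a point of $\{\chi>1\}$ lying in neither set, the equation gives $1\le Cj^2\iota$.

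\begin{lem}\label{average}
There are $\ka,\eta\in(0,1)$, depending only on $\la,\La,d$, such that the following holds. If $h$ and $f$ are bounded and continuous, and
\[
h+\LL^-h\le f\le h+\LL^+h\quad\text{in}\quad\RR^d\times(-\infty,0],
\]
then
\begin{equation}\label{avgest}
\sup_{G_1}\bigg|h-4\ka\fint_{G_1^-}f\bigg|\le(1-\ka)\sup_{t\le0}\frac{|f(X)|}{1+\eta|X|^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta:=\ka/(A+d+3)$, with $\ka\le\frac18$ to be chosen. By homogeneity we may assume $|f|\le1+\eta|X|^2$. Write $\langle f\rangle$ for the average in \eqref{avgest}. Since $(-h,-f)$ satisfies the same hypotheses, it is enough to prove that $h-4\ka\langle f\rangle\le1-\ka$ in $G_1$.

The function $W:=1+\eta\psi$ tends to infinity at infinity, and $W+\LL^-W\ge f$ by \eqref{barrier}. Hence $h\le W$. Also $W\le1+\ka$ in $G_1$, so we are done if $\langle f\rangle\ge\frac12$.

Suppose that $\langle f\rangle<\frac12$. The function $w:=e^t(W-h)\ge0$ satisfies
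\[
\LL^+w\ge e^t\chi,\qquad\chi:=1+\eta|X|^2-f\ge0 .
\]
On $G_1^-$ we have $|f|\le\frac32$ and $\chi\le3$, and the average of $\chi$ exceeds $\frac12$. Therefore $\chi>\frac14$ on at least one twelfth of $G_1^-$. For each $X\in G_1$, the cylinder $Q_{2\sqrt d}(X)$ contains $G_1^-$. Theorem~\ref{growth}, rescaled to this cylinder, gives $w(X)\ge c_1$, where $c_1\in(0,1]$ depends only on $\la,\La,d$. Choose $\ka:=c_1/8$. In $G_1$ we then have $W-h\ge w\ge8\ka$, and so
\[
h-4\ka\langle f\rangle\le(1+\ka)-8\ka+6\ka=1-\ka.\qedhere
\]
\end{proof}

\section{A Contraction for the Fluctuations}\label{sec:decay}

We measure the distance from $z_R$ to a deterministic constant $m$ by
\[
J(R,m):=\Big\|\sup_{G_R}|z_R-m|\Big\|_N ,
\]
where $N$ is a large integer. The same $N$ will fix the ratio $N^2$ between consecutive scales. By \eqref{union}, taking a supremum over the larger cube then costs a factor $N^{2(d+2)/N}$. This tends to $1$, while the gain in Lemma~\ref{average} does not depend on $N$.

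We use the law of large numbers in the following form. If $\xi_1,\dots,\xi_n$ are independent and identically distributed and $q\ge2$, then symmetrization and Khintchine's inequality give
\begin{equation}\label{lln}
\Big\|\sum_i(\xi_i-\EE\xi_i)\Big\|_q\le2\sqrt q\,\Big\|\sum_i\xi_i^2\Big\|_{q/2}^{1/2}\le2\sqrt{qn}\,\|\xi_1\|_q .
\end{equation}

\begin{prop}\label{contract}
There is an integer $N=N(\la,\La,d)\ge3$ such that, for all $M$, $R$ and $m$, there exists $m'\in\RR$ with
\[
J(N^2R,m')\le\Big(1-\frac\ka2\Big)J(R,m)\quad\text{and}\quad|m'-m|\le CJ(R,m).
\]
\end{prop}

\begin{proof}
Let $N\ge d+2$ be odd. The constants $C$ in this proof do not depend on $N$. Put $L:=N^2R$, $\theta:=N^{-4}$, $f:=z_R-m$, $J:=J(R,m)$, and
\[
\langle f\rangle:=\fint_{G_L^-}f,\qquad S:=\sup_{t\le0}\frac{|f(X)|}{1+\eta L^{-2}|X|^2}.
\]
Write $z_L-m=\theta f+h$ as in Lemma~\ref{resolvent}, and apply Lemma~\ref{average} to $h(Lx,L^2t)$. Since $|f|\le CS$ in $G_L$, we obtain
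\begin{equation}\label{pathwise}
\sup_{G_L}\big|z_L-m-4\ka(1-\theta)\langle f\rangle\big|\le(1-\ka+C\theta)S .
\end{equation}

To estimate $S$, tile $\RR^{d+1}$ by translates of $G_L$ and bound the supremum over the tiles by a sum. Stationarity and \eqref{union} give
\begin{equation}\label{Sbound}
\EE[S^N]\le\EE\Big[\sup_{G_L}|f|^N\Big]\sum_{Y\in\Lat_1}\ \sup_{X\in Y+G_1}(1+\eta|X|^2)^{-N}\le CN^{2(d+2)}J^N .
\end{equation}
Here the sum is at most its value for $N=d+2$, which is finite.

We next show that $\langle f\rangle$ is nearly deterministic. As $N$ is odd, $G_L^-$ is tiled by $n:=N^{2(d+2)}$ cubes $Y+G_R$ with $Y\in\Lat_R$. For each of them, let $v^Y$ solve \eqref{disc} in $Y+G_{NR}$ with the constant boundary value $-R^2m$, and put
\[
f^Y:=-R^{-2}v^Y-m,\qquad\xi_Y:=\fint_{Y+G_R}f^Y .
\]
The difference $f-f^Y=R^{-2}(v^Y-v_R)$ equals $f$ on $\partial_p(Y+G_{NR})$. Applying Lemma~\ref{local} to $\pm(f-f^Y)$, and then \eqref{union}, we find
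\begin{equation}\label{locerr}
\bigg\|\xi_Y-\fint_{Y+G_R}f\bigg\|_N\le CN^{-2}N^{(d+2)/N}J\le CN^{-2}J .
\end{equation}
In particular $\|\xi_Y\|_N\le CJ$. The variables $\xi_Y$ have a common law, whose mean $\overline\xi$ satisfies $|\overline\xi|\le CJ$. By \eqref{classes}, they fall into $(2N)^{d+2}$ classes, each consisting of independent variables. Let $n_j$ be the sizes of these classes. By \eqref{lln} and the Cauchy--Schwarz inequality,
\[
\bigg\|\frac1n\sum_Y\xi_Y-\overline\xi\bigg\|_N\le\frac{CJ}{n}\sum_j\sqrt{Nn_j}\le CJ\bigg(\frac{N(2N)^{d+2}}{n}\bigg)^{1/2}\le\frac{CJ}{N}.
\]
Together with \eqref{locerr}, this gives $\|\langle f\rangle-\overline\xi\|_N\le CJ/N$.

Set $m':=m+4\ka(1-\theta)\overline\xi$. Then $|m'-m|\le CJ$, and \eqref{pathwise} and \eqref{Sbound} yield
\[
J(L,m')\le\Big[(1-\ka+CN^{-4})\big(CN^{2(d+2)}\big)^{1/N}+\frac CN\Big]J .
\]
The bracket tends to $1-\ka$ as $N\to\infty$. We fix $N$ so that it is at most $1-\ka/2$.
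\end{proof}

\section{The Construction of $\Fb$ and of Approximate Correctors}\label{sec:corr}

\subsection{Identifying $\Fb$}

Let $R_k:=N^{2k}$ for $k\ge0$, and define $\alpha\in(0,1)$ by $N^{-2\alpha}=1-\ka/2$. Start from $m_0:=0$, for which $J(1,m_0)\le K_M$. Proposition~\ref{contract} produces constants $m_k$ with
\[
J(R_k,m_k)\le K_MR_k^{-\alpha}\quad\text{and}\quad|m_{k+1}-m_k|\le CK_MR_k^{-\alpha}.
\]
We define $\Fb(M):=\lim_km_k$. From now on $R$ always denotes one of the scales $R_k$. Summing the geometric series, we obtain
\begin{equation}\label{zrate}
\Big\|\sup_{G_R}|z_R^M-\Fb(M)|\Big\|_N\le CK_MR^{-\alpha}.
\end{equation}
In particular $\EE[z_R^M(0)]\to\Fb(M)$. By \eqref{zell} and \eqref{zeq}, the operator $\Fb$ satisfies (F3), and $|\Fb(0)|\le K_0$.

\subsection{Good and Bad Cubes}

For $Y\in\Lat_R$ and $M\in\Sd$, the approximate corrector $w=w^{M,Y}$ at scale $R$ is the solution of
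\begin{equation}\label{corrector}
\begin{cases}
w_t+F(M+D^2w,X)=\Fb(M)&\text{in}\quad Y+G_{2R},\\
w=0&\text{on}\quad\partial_p(Y+G_{2R}).
\end{cases}
\end{equation}
Let $e(M,Y):=R^{-2}\sup|w^{M,Y}|$ and $a:=\alpha/(2d^2+3)$. We call the cube $Y+\overline G_R$ \emph{good} if
\[
e(M,Y)\le R^{-a}\quad\text{for all}\quad|M|\le R^a,
\]
and \emph{bad} otherwise.

\begin{lem}\label{badprob}
The event that $Y+\overline G_R$ is bad belongs to $\mathcal B(Y+\overline G_{2R})$ and has probability at most $CR^{-a}$.
\end{lem}

\begin{proof}
Replacing $M$ by $M'$ changes each side of \eqref{corrector} by at most $d\La|M-M'|$. The cube has height $4R^2$, so comparison gives
\begin{equation}\label{elip}
|e(M,Y)-e(M',Y)|\le8d\La|M-M'| .
\end{equation}
Thus countably many $M$ decide whether the cube is bad, and the first claim follows.

Let $\zeta:=\sup_{Y+G_{2R}}|z_R^M-\Fb(M)|$. In $Y+G_{2R}$, the function $v_R+R^2\Fb(M)$ is bounded by $R^2\zeta$. By \eqref{zeq}, it solves the equation in \eqref{corrector} with an error of at most $\zeta$. Comparison gives $e(M,Y)\le6\zeta$. Hence, by \eqref{union} and \eqref{zrate},
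\[
\EE[e(M,Y)]\le CR^{a-\alpha}\quad\text{for}\quad|M|\le R^a .
\]
By \eqref{elip}, there is a fixed net of at most $CR^{2ad^2}$ such matrices with the property that, if the cube is bad, then $e(M,Y)>\frac12R^{-a}$ for some $M$ in the net. By Markov's inequality, this has probability at most $CR^{2ad^2+2a-\alpha}=CR^{-a}$.
\end{proof}

Let $b(n,R)$ be the number of bad cubes $Y+\overline G_R$ with $Y\in\Lat_R$ and $|Y|\le nR$. One random variable controls all of these numbers.

\begin{lem}\label{count}
There is a random variable $\XX\ge0$ with $\EE[\exp(\XX)]\le3$ such that, for all integers $n\ge1$ and all $R\in\{R_k\}$,
\[
b(n,R)\le C\big(n^{d+2}R^{-a}+\log(nR)+\XX\big).
\]
\end{lem}

\begin{proof}
Let $q:=4^{d+2}$. By \eqref{classes} and Lemma~\ref{badprob}, we have $b(n,R)=b_1+\dots+b_q$, where each $b_j$ is a sum of at most $Cn^{d+2}$ independent indicators of mean at most $CR^{-a}$. An indicator $\xi$ satisfies $\EE[e^\xi]\le\exp(2\EE\xi)$. By H\"older's inequality, there is therefore a constant $C_1$ such that
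\[
\EE\big[e^{b(n,R)/q}\big]\le\prod_{j=1}^q\EE\big[e^{b_j}\big]^{1/q}\le\exp(C_1n^{d+2}R^{-a}).
\]
Define $\XX$ by
\[
\exp(\XX):=1+\sum_{n\ge1}\sum_{k\ge0}(nR_k)^{-2}\exp\big(q^{-1}b(n,R_k)-C_1n^{d+2}R_k^{-a}\big).
\]
Then $\EE[\exp(\XX)]\le1+\sum_{n,k}(nR_k)^{-2}\le3$. Each term of the series is at most $\exp(\XX)$, which is the desired bound.
\end{proof}

\section{The Proof of Theorem \ref{mainthm}}\label{sec:proof}

The rest of the argument is deterministic. Fix $\ve\in(0,1]$ and $R\in\{R_k\}$, and set
\[
r:=\ve R,\qquad E:=\{(x,t)\in U_T:(x/\ve,t/\ve^2)\text{ lies in a bad cube of scale }R\}.
\]
We first show that, away from $E$ and at the scale $r$, the function $u^\ve$ is almost a supersolution of the homogenized equation. This is the perturbed test function argument of Evans \cite{Ev}.

\begin{lem}\label{test}
Let $X_0\in U_T\setminus E$ with $\overline Q_r(X_0)\subseteq U_T$, and let $\tau\ge0$. Suppose that a quadratic $P$ satisfies
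\[
|D^2P|\le R^a,\qquad P(X_0)=u^\ve(X_0),\qquad P\le u^\ve+\tau r^2\quad\text{in}\quad Q_r(X_0).
\]
Then $P_t+\Fb(D^2P)\ge-A(\tau+2R^{-a})$.
\end{lem}

\begin{proof}
Let $M:=D^2P$ and $s:=-P_t-\Fb(M)$. We may assume $s>0$. The point $(x_0/\ve,t_0/\ve^2)$ lies in a good cube $Y+\overline G_R$, and $Q_R(x_0/\ve,t_0/\ve^2)\subseteq Y+G_{2R}$. So $w^\ve(x,t):=\ve^2w^{M,Y}(x/\ve,t/\ve^2)$ is defined in $\overline Q_r(X_0)$, and $|w^\ve|\le R^{-a}r^2$. By \eqref{corrector} and (F3),
\[
P+w^\ve-\frac sA|X-X_0|^2
\]
is a subsolution in $Q_r(X_0)$ of the equation in \eqref{homeq}. Subtract $u^\ve$, and compare the value at $X_0$ with the maximum on $\partial_pQ_r(X_0)$, where $|X-X_0|\ge r$. This gives
\[
-R^{-a}r^2\le\tau r^2+R^{-a}r^2-\frac sAr^2 .\qedhere
\]
\end{proof}

To apply the lemma, we need a point of contact between $u$ and $u^\ve$ which avoids $E$ and at which $u$ is close to a quadratic. The ABP estimate of Krylov and Tso \cite{Tso} supplies many contact points. For viscosity solutions, see \cite{Wang} or \cite[Section~4]{IS}.

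\begin{thm}[ABP estimate]\label{abp}
Let $D\subseteq\RR^n$ be bounded and open, and $D_T:=D\times(0,T]$. Suppose that $\Phi\in C(\overline{D_T})$ is positive on $\partial_pD_T$ and satisfies $\LL^+\Phi\ge-B$ in $D_T$, for a constant $B\ge0$. Let $\Gamma$ be the set of $(\xi_0,t_0)\in D_T$ such that $\Phi(\xi_0,t_0)\le0$ and, for some affine function $\ell$ on $\RR^n$,
\[
\Phi(\xi,t)\ge\ell(\xi)\quad\text{in}\quad D\times(0,t_0],\quad\text{with equality at }(\xi_0,t_0).
\]
Then $-\inf\Phi\le CB|\Gamma|^{1/(n+1)}$, where $C=C(\la,\La,n,D_T)$.
\end{thm}

This is the usual statement, applied in a large cylinder to $\min\{\Phi,0\}$ extended by zero, with continuous right-hand sides converging to $-B\mathbf 1_{\{\Phi\le0\}}$.

Quadratic expansions are supplied by the $W^{3,\ve}$ estimate of Daniel, which plays the same role in \cite{LS}.

\begin{thm}[{\cite[Theorem 1.2]{Da}}]\label{w3}
There are $C$ and $\nu\in(0,1]$, depending only on $\la,\La,d$, with the following property. Let $u_t+F_0(D^2u)=0$ in $Q_1$, where $F_0:\Sd\to\RR$ satisfies \textup{(F3)} and $\sup|u|+|F_0(0)|\le1$. Let $K\ge1$. Then for every $X_0\in Q_{1/2}(0,-\frac14)$ outside a set of measure at most $CK^{-\nu}$, there is a quadratic $P$ with
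\[
|u(X)-P(X)|\le K|X-X_0|^3\quad\text{in}\quad Q_{1/4}(X_0).
\]
\end{thm}

Such a $P$ is bounded by $CK$ in $Q_{1/4}(X_0)$, so $|D^2P|\le CK$. Moreover, $P+\iota|X-X_0|^2$ touches $u$ from above at $X_0$ for each $\iota>0$, so $P_t+F_0(D^2P)\le0$.

\begin{prop}\label{determ}
Let $\beta_0:=\gamma\nu/(12d+6)$. For data as in Theorem~\ref{mainthm},
\[
\sup_{U_T}|u-u^\ve|\le C\Delta^{\beta_0},\qquad\text{where}\quad\Delta:=R^{-a}+r+|E| .
\]
\end{prop}

\begin{proof}
Replacing $F$ and $\Fb$ by $-F(-M,X)$ and $-\Fb(-M)$, and $g$ by $-g$, changes the signs of $u$ and $u^\ve$ and leaves the good cubes unchanged. So it is enough to bound $u-u^\ve$ from above. By \eqref{holder}, we may assume that $\Delta$ is smaller than a constant of our choice. Set
\[
K:=\Delta^{-1/2},\qquad\delta:=\Delta^{\nu/(12d+6)},\qquad s:=3H\delta^\gamma,
\]
and note that $s\ge\delta\ge\Delta^{1/18}$. Let $V$ be the set of points of $U_T$ at distance more than $\delta$ from $\partial_pU_T$.

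\emph{Step 1: Quadratic expansions.} Continue $g$ constant in time after $T$. This extends $u$ to a bounded solution in $U_{T+1}$. With $\varrho:=\delta/4$, choose at most $C\varrho^{-(d+2)}$ cylinders $Q_\varrho(Z)\subseteq U_{T+1}$ such that the smaller cylinders $Z+Q_{\varrho/2}(0,-\varrho^2/4)$ cover $V$. Apply Theorem~\ref{w3}, rescaled, in each $Q_\varrho(Z)$. We obtain a set $\Sigma$ with $|\Sigma|\le CK^{-\nu}$ such that each $X_0\in V\setminus\Sigma$ has a quadratic $P$ with
\begin{equation}\label{expansion}
\begin{gathered}
|u-P|\le CK\delta^{-3}|X-X_0|^3\quad\text{in}\quad Q_{\delta/16}(X_0),\\
|D^2P|\le CK\delta^{-2},\qquad P_t+\Fb(D^2P)\le0 .
\end{gathered}
\end{equation}

\emph{Step 2: Doubling the space variable.} On $\overline U\times\overline U\times[0,T]$, define
\[
\Phi(x,y,t):=u^\ve(y,t)-u(x,t)+H\delta^{-2}|x-y|^2+s(1+t).
\]
If $|x-y|\ge\delta$, then $\Phi>0$ by \eqref{holder}. Suppose instead that $|x-y|<\delta$ and that one of $(x,t)$, $(y,t)$ is not in $V$. Since $u=u^\ve$ on $\partial_pU_T$, \eqref{holder} gives $|u^\ve(y,t)-u(x,t)|\le2H\delta^\gamma$, and again $\Phi>0$. Thus
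\begin{equation}\label{interior}
\Phi(x,y,t)\le0\quad\Longrightarrow\quad(x,t),(y,t)\in V .
\end{equation}

Both $-u$ and $u^\ve$ satisfy $\LL^+(\cdot)\ge-K_0$. It follows that $u^\ve(y,t)-u(x,t)$ satisfies $\LL^+(\cdot)\ge-2K_0$ in $2d$ space dimensions. Indeed, let a smooth $\varphi$ touch it from below, and let $\iota>0$. The parabolic theorem on sums \cite[Theorem~8.3]{CIL} gives limiting subjets of $-u$ and $u^\ve$, with time derivatives $b_1,b_2$ and Hessians $M_1,M_2$, such that $b_1+b_2=\varphi_t$ and $\operatorname{diag}(M_1,M_2)\ge D^2\varphi-\iota I$. Hence
\[
\varphi_t+\MM^+(D^2\varphi-\iota I)\ge b_1+\MM^+(M_1)+b_2+\MM^+(M_2)\ge-2K_0,
\]
and we let $\iota\to0$. Consequently $\LL^+\Phi\ge-C\delta^{-2}$. By \eqref{interior}, Theorem~\ref{abp} applies with $D=U\times U$. Evaluating $\Phi$ at $x=y$, we get
\begin{equation}\label{abpused}
\sup_{U_T}(u-u^\ve)\le(1+T)s+C\delta^{-2}|\Gamma|^{1/(2d+1)} .
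\end{equation}

\emph{Step 3: The contact set is small.} We claim that every $(x_0,y_0,t_0)\in\Gamma$ has $(x_0,t_0)\in\Sigma$ or $(y_0,t_0)\in E$. Suppose not. By \eqref{interior} both points lie in $V$, so there is a quadratic $P$ satisfying \eqref{expansion} at $(x_0,t_0)$. For small $\Delta$,
\[
r\le\Delta<\delta/16\quad\text{and}\quad|D^2P|\le C\Delta^{-1/2-1/9}\le\Delta^{-1}\le R^a .
\]
Restrict the inequality $\Phi\ge\ell$ to $x=y+x_0-y_0$, where $|x-y|$ is constant. For some affine function $\tilde\ell$, it reads
\[
u^\ve(y,t)\ge u(y+x_0-y_0,t)-st+\tilde\ell(y)\quad\text{in}\quad Q_r(y_0,t_0),
\]
with equality at $(y_0,t_0)$. Lemma~\ref{test} therefore applies at $(y_0,t_0)$ to the quadratic $P(y+x_0-y_0,t)-st+\tilde\ell(y)$, with $\tau=CK\delta^{-3}r\le C\Delta^{1/3}$. Since $P_t+\Fb(D^2P)\le0$, it yields
\[
\Delta^{1/18}\le s\le A(\tau+2R^{-a})\le C\Delta^{1/3}.
\]
This is false for small $\Delta$, and the claim is proved.

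It follows that
\[
|\Gamma|\le|U|\,(|\Sigma|+|E|)\le C\Delta^{\nu/2}=C\delta^{3(2d+1)} .
\]
Inserting this in \eqref{abpused} gives $\sup_{U_T}(u-u^\ve)\le C\delta^\gamma=C\Delta^{\beta_0}$.
\end{proof}

It remains to choose the scale $R$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Fb$ be as in Section~\ref{sec:corr} and $\XX$ as in Lemma~\ref{count}. Since $\ve\le1$, the estimate \eqref{rate} for $p=d+1$ implies it for all smaller $p$. So let $d+1\le p<d+2$, and put
\[
\vartheta:=\frac{d+2-p}{d+3}\in\Big(0,\frac14\Big].
\]
Choose $R\in\{R_k\}$ with $R\le\ve^{-\vartheta}<N^2R$. Then
\[
R^{-a}\le C\ve^{a\vartheta},\qquad r\le\ve^{1-\vartheta}\le\ve^\vartheta,\qquad r^{d+2}\le\ve^{(1-\vartheta)(d+2)}=\ve^{p+\vartheta}.
\]
There is an integer $n\le C/r$ such that every cube $Y+\overline G_R$ contributing to $E$ has $|Y|\le nR$. Each contributes a volume of at most $2^dr^{d+2}$. By Lemma~\ref{count},
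\[
|E|\le Cr^{d+2}b(n,R)\le CR^{-a}+C\ve^{p+\vartheta}\big(\log(2/\ve)+\XX\big).
\]
As $\ve^p\log(2/\ve)\le1$ and $a\le1$, we conclude that $\Delta\le C[1+\ve^p\XX]\ve^{a\vartheta}$. Since $\beta_0\le1$, Proposition~\ref{determ} gives
\[
\sup_{U_T}|u-u^\ve|\le C[1+\ve^p\XX]\,\ve^{a\beta_0\vartheta}.
\]
This is \eqref{rate} with $c=a\beta_0/(d+3)$. Neither $C$ nor $\XX$ depends on $\ve$, $p$ or $g$.
\end{proof}

\end{document}
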